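# Front velocity under spatio-temporal structured noise: an exact expansion for arbitrary correlation time and length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reaction-diffusion fronts driven by a multiplicative Gaussian noise correlated in space and time. For the Ginzburg-Landau model we prove an expansion of the front velocity, and of the threshold for noise-induced fronts, through second order in the noise intensity. It holds for every correlation time and correlation length. The first-order term corrects a formula conjectured by Santos and Sancho. The second-order term contains a universal slowing down that is absent from the averaged dynamics. We also prove that the velocity is not monotone in the correlation length, and we extend the expansion to part of the pulled regime of the Schlögl model.

## I. INTRODUCTION

A front that invades an unstable state is often driven by its leading edge, and it is then sensitive to fluctuations of the growth rate. Fluctuations imposed from outside, as in photosensitive chemical media, have a finite intensity, a correlation time $\tau$ and a correlation length $\lambda$. The basic problem is to find the velocity in terms of these parameters.

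For white noise, Armero et al. [2] obtained an effective deterministic equation by keeping the mean of the noise term. Santos and Sancho [1] carried this closure to first order in $\tau$. For the Ginzburg-Landau model with spatial correlation $C(x)$, they conjectured that, for all $\tau$,

$$v=2\sqrt{D(-a+\epsilon_{\mathcal R})},\qquad \epsilon_{\mathcal R}=\frac{\epsilon\, C(0)}{1-D\tau C''(0)/C(0)}.\tag{1}$$

Their simulations showed a decrease of $v$ with $\lambda$ that Eq. (1) does not contain, and suggested a non-monotone dependence. They left this effect unexplained. Effective equations of the same kind have remained in use [3].

Three later developments bear on the problem.

- Variational formulas for pulled fronts [4] have been extended to several classes of space-time random media [5], together with the related shape theorems [6]. They characterize the velocity through a Lyapunov exponent, which is in general not explicit.
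- The leading edge has been linked to the Kardar-Parisi-Zhang (KPZ) equation [7], whose growth rate contains the constant $-1/24$ [8]. Nakashima [9] proved that this constant governs weakly disordered lattice polymers with independent weights. Noise that is white in time on a ring is treated in [10].
- Hairer and Pardoux [11] and Gu and Tsai [12] proved that the linear equation with weak colored noise approaches the white-noise equation on times of order $\epsilon^{-2}$. Their two renormalization constants correspond to $A(0)$ and $B(0)$ below.

A velocity requires the limit $t\to\infty$ at fixed $\epsilon$, which the last results do not reach. Our aim is to control this limit for a noise with memory. We compare the structured noise directly with a white one, with an error per unit time that stays small for all times. The comparison combines the replica coupling of Guerra and Toninelli [13], applied to polymers by Lacoin [14], with a martingale representation like that of [12]. The additional ingredient is a resampling of the Brownian paths that separates short from long time scales.

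Section II states the main results. Section III applies them to the Ginzburg-Landau and Schlögl models, and Section IV gives our conclusions. The proofs are in the Appendices.

## II. EFFECTIVE GROWTH RATE

Consider on the real line

$$\partial_t\psi=D\,\partial_x^2\psi-a\psi-\psi^3+\epsilon^{1/2}\psi\,\eta(x,t).\tag{2}$$

The initial datum is continuous, nonnegative, compactly supported and not identically zero. The solution is understood as the increasing limit of Dirichlet problems on expanding intervals.

The noise $\eta$ is a centered stationary Gaussian field. Its covariance $G(x,t)$ is Lipschitz, even in each variable, and satisfies

$$|G(x,t)|+|\partial_xG(x,t)|\le Ke^{-(|x|+|t|)/K}\tag{3}$$

for some $K$. It need not factorize. As in [1], we put $\sigma^2=\int_0^\infty dt\int dx\,G$.

We write $\mathbb E$ and $\mathbb P$ for the noise, and $E$ for averages over Brownian paths. Let $W$ be a standard Brownian motion, and define

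$$F(p)=\lim_{T\to\infty}\frac1T\,\mathbb E\log E\exp\Big[\epsilon^{1/2}\!\int_0^T\!\eta(pt+\sqrt{2D}\,W_t,t)\,dt\Big],$$

$$\Gamma(c)=\inf_p\Big[\frac{(p-c)^2}{4D}+F(p)\Big].\tag{4}$$

The function $\Gamma(c)$ is the growth rate that the noise adds in a frame moving at velocity $c$.

**Theorem 1.** *For every $\epsilon>0$ the limit $F$ exists. If $a>\Gamma(0)$, then $\sup_x\psi(x,t)\to0$ almost surely. If $a<\Gamma(0)$, the equation*

$$v=2\sqrt{D\,[-a+\Gamma(v)]}\tag{5}$$

*has a unique positive solution, which is the front velocity in the following sense:*

*(i) for $c>v$, $\sup_{|x|\ge ct}\psi(x,t)\to0$ exponentially fast, almost surely;*

*(ii) for $|c|<v$, $\lim_{\delta\to0}\limsup_{t\to\infty}\mathbb P[\psi(ct,t)<\delta]=0$.*

Appendix C proves this by adapting standard subadditive methods [4–6] to an unbounded growth rate of either sign.

Our main result is the evaluation of $\Gamma$. Let $\xi_t=ct+\sqrt{2D}\,W_t$, and put

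$$A(c)=\int_0^\infty E\,G(\xi_u,u)\,du,\qquad B(c)=D\operatorname{Var}h_c,\tag{6}$$

$$h_c=\int_0^\infty ds\int_s^\infty du\;E\big[\partial_xG(\xi_u,u)\,\big|\,\xi_s\big].$$

**Theorem 2.** *For every covariance as above, as $\epsilon\to0$,*

$$\boxed{\;\Gamma(c)=\epsilon A(c)+\epsilon^2\Big[B(c)-\frac{\sigma^4}{12D}\Big]+O(\epsilon^{7/3})\;}\tag{7}$$

*uniformly for $c$ in bounded sets.*

The proof is in Appendices A and B. The coefficients $A$ and $B$ come from the correlation of the noise along one diffusing path. The term $-\epsilon^2\sigma^4/12D$ comes from the correlation between different paths. It is the gap between the typical and the mean growth of the leading edge, and it depends on the noise only through its intensity.

The coefficients are explicit for an Ornstein-Uhlenbeck time dependence,

$$G(x,t)=C(x)\,\tau^{-1}e^{-|t|/\tau}.\tag{8}$$

Here $C$ may be the triangular correlation used in [1]. Let $\hat C$ be its Fourier transform, and let $w_k=1+\tau(Dk^2-ick)$. Then

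$$A(c)=\int\frac{dk}{2\pi}\frac{\hat C(k)}{w_k},\qquad B(c)=2D^2\tau^3\!\iint\frac{dk\,dq}{(2\pi)^2}\,\frac{k^2q^2\,\hat C(k)\hat C(q)}{w_k^2w_q^2\,(1+w_{k+q})}.\tag{9}$$

The first formula follows from $Ee^{ik\xi_u-u/\tau}=e^{-w_ku/\tau}$. For the second, write

$$h_c=\int\frac{dk}{2\pi}\frac{ik\hat C(k)}{w_k}I_k,\qquad I_k=\int_0^\infty e^{ik\xi_s-s/\tau}ds .$$

One has $EI_k=\tau/w_k$ and $EI_kI_q=\tau^2(w_k^{-1}+w_q^{-1})/(1+w_{k+q})$. The identity $1+w_{k+q}=w_k+w_q+2D\tau kq$ then gives (9).

## III. APPLICATIONS

### A. Linear coupling: the Ginzburg-Landau model

For fixed $a<0$, let $v_0=2\sqrt{-aD}$. Equations (5) and (7) give

$$\frac{v^2}{4D}=-a+\epsilon A(v_0)+\epsilon^2\Big[B(v_0)+\frac{2D}{v_0}A(v_0)A'(v_0)-\frac{\sigma^4}{12D}\Big]+O(\epsilon^{7/3}).\tag{10}$$

For $a>0$ a front can only be induced by the noise. The threshold is

$$a_c=\Gamma(0)=\epsilon A(0)+\epsilon^2\Big[B(0)-\frac{\sigma^4}{12D}\Big]+O(\epsilon^{7/3}).\tag{11}$$

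In the rest of this subsection the covariance is (8).

#### 1. Dependence on the correlation time

For smooth $C$, Eq. (9) gives

$$A(c)=C(0)+\tau DC''(0)+\tau^2\big[D^2C''''(0)+c^2C''(0)\big]+O(\tau^3).$$

The first two terms are the small-$\tau$ result of [1], which is therefore correct at first order in $\epsilon$.

The continuation (1) is not exact even at that order. Since $\hat C\ge0$, Jensen's inequality gives $\epsilon A(0)>\epsilon_{\mathcal R}$ for every $\tau>0$. Thus (1) underestimates the threshold at weak noise. On the other hand, $A(c)\to0$ as $c\to\infty$, so (1) overestimates the effect on fast fronts. Such a front leaves a fluctuation behind before the fluctuation has decayed.

The difference is clearest when $\lambda\to0$ at fixed $\sigma^2$ and $\tau$. Then $\epsilon_{\mathcal R}\to0$, whereas

$$A(c)\to\frac{\sigma^2}{\sqrt{4D\tau+c^2\tau^2}}.$$

#### 2. Dependence on the correlation length

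Let $C(x)=C(0)\chi(x/\lambda)$, with $\chi$ nonincreasing in $|x|$ and with $C(0)$ fixed, as in [1]. Then $A$ increases strictly with $\lambda$. The universal term, however, equals

$$-\frac{[\epsilon C(0)]^2\lambda^2}{12D}\Big(\int\chi\Big)^2 .$$

It decreases with $\lambda$ and does not depend on $\tau$. This agrees in sign with the slowing down that [1] observed even at $\tau=0$.

The expansion is not uniform in $\lambda$, so large $\lambda$ needs a separate argument, given in Appendix D.

**Theorem 3.** *Fix $\epsilon$, $\tau$ and $C(0)$, with no smallness assumption. As $\lambda\to\infty$,*

$$0\le\sup_c\Gamma(c)=O(\lambda^{-1/3}\log\lambda).$$

*Hence $v\to v_0$ if $a<0$, and $\psi$ dies out for all large $\lambda$ if $a>0$.*

Now fix $a<0$ and any $\lambda_1<\lambda_2$. Equation (10) and Theorem 3 imply, for all sufficiently small $\epsilon$,

$$v(\lambda_2)>v(\lambda_1)>v_0=\lim_{\lambda\to\infty}v(\lambda).$$

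This proves the non-monotone behavior suggested in [1].

### B. Nonlinear coupling: the Schlögl model

With a fluctuating control parameter, this model reads

$$\partial_t\psi=D\,\partial_x^2\psi+\psi(1-\psi)(\psi+a+\epsilon^{1/2}\eta).\tag{12}$$

We take initial data as before, with $\psi\le1$. Because the noise is unbounded, the reaction is not everywhere dominated by its linearization. For $a>1$ the exceptional regions are too rare to affect our expansion.

**Theorem 4.** *Fix $a>1$, and let $v>0$ solve $v=2\sqrt{D[a+\Gamma(v)]}$. There is a constant $M$ such that, for small $\epsilon$, the solution of (12) satisfies (i) for $c>v+M\epsilon^3$ and (ii) for $|c|<v$.*

Thus both the lower and the upper propagation velocity obey (10), with $-a$ replaced by $a$. The proof is in Appendix D.

## IV. CONCLUSIONS

The renormalized intensity of the effective deterministic model has to be replaced by a function of the velocity, $\Gamma(v)$. We have determined this function through second order in $\epsilon$, with an error bound, for arbitrary correlation time and length. It gives the velocity and the threshold for noise-induced fronts. Together with Theorem 3, it shows that increasing the correlation length can first accelerate a front and then slow it down.

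We do not claim that the exponent $7/3$ is optimal, and the constant in the remainder depends on $G$. The Schlögl model with $a\le1$, which includes the pushed regime, is not covered. Our results concern the continuum equation, and we have made no quantitative comparison with the lattice simulations of [1].

## APPENDIX A: DERIVATION OF THE WEAK-NOISE EXPANSION

In all the Appendices we rescale $x$ so that $D=1/2$. We put $\beta=\epsilon^{1/2}$ and $S=\iint_{\mathbb R^2}G\ge0$. In the original units, $S^2/24$ is $\sigma^4/12D$.

The heat kernel is $\rho_t$ and its semigroup is $P_t$. The letter $M$ denotes constants that may change from line to line. In Appendices A and B they do not depend on $\epsilon$, on $T$ or on the cutoff $\delta$ introduced below. We write $\mathcal K[\,\cdot\,]=\log E\exp(\cdot)$.

### 1. Notation and resampling

Fix $p$ in a bounded set, and let $G_u(x)=G(x+pu,u)$. This sheared covariance satisfies (3) with a larger $K$, and $G_{-u}(-x)=G_u(x)$. For paths on $[0,T]$ define

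$$H(X)=\int_0^T\eta(X_t+pt,t)\,dt,\qquad Q^+(X,X')=\iint_{0<t<t'<T}G_{t'-t}(X_{t'}-X'_t)\,dt\,dt'.$$

The covariance of $H$ is $Q(X,X')=Q^+(X,X')+Q^+(X',X)$. Put

$$U(X)=Q^+(X,X),\qquad V(X)=U(X)-AT-\bar hX_T,$$

where $A=A(p)$ and $\bar h=Eh_p=A'(p)$.

Let $H_0$ be an independent centered Gaussian field with covariance

$$Q_0(X,X')=S\int_0^T\rho_\delta(X_t-X'_t)\,dt,\qquad 0<\delta\le1.$$

It corresponds to a white noise smoothed in space. Half its variance is the constant $U_0=S\rho_\delta(0)T/2$.

Choose

$$\theta=\epsilon^{2/3},\qquad \ell=1/\theta,\qquad T=n\ell\quad(n\in\mathbb N),$$

so that $\theta^3=\epsilon^2$. A standard Brownian path $X$ consists of a skeleton $(X_{j\ell})_j$ and independent bridges on the blocks $[j\ell,(j+1)\ell]$. We construct two more Brownian paths:

- $Y$ has the skeleton of $X$ and fresh bridges;
- $\tilde X$ has the bridges of $X$ and a fresh skeleton.

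Then $Y$ and $\tilde X$ are independent, and $Y_T=X_T$. Primes denote an independent copy of the triple $(X,Y,\tilde X)$.

Call a path functional $\Theta$ *admissible* if, for each fixed real $\kappa$ and all small $\epsilon$,

$$\mathcal K[\kappa\Theta]\le M_\kappa(1+\epsilon^2T).$$

By the Hölder and Jensen inequalities, finite linear combinations of admissible functionals with bounded coefficients are admissible. Appendix B proves the following two lemmas.

**Lemma 1.** *The following functionals are admissible:*

*(a) $\epsilon Q_0(X,X')$;*

*(b) $\theta[Q(X,X')-Q_0(X,X')]$;*

*(c) $\theta[Q_0(X,X')-Q_0(Y,Y')]$;*

*(d) $\epsilon[U(X)-AT]$;*

*(e) $\theta[V(X)-V(\tilde X)]$.*

**Lemma 2.** $\mathcal K[\epsilon V(X)]=\tfrac12\epsilon^2T\operatorname{Var}h_p+O(1+\epsilon^3T)$.

### 2. Interpolation

Let $\tilde U=AT+\bar hY_T+V(\tilde X)$, so that $U(X)-\tilde U=V(X)-V(\tilde X)$. For $0\le s\le1$ define

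$$\mathcal H_s=\sqrt{s\epsilon}\,H(X)+\sqrt{(1-s)\epsilon}\,H_0(Y)+(1-s)\epsilon(\tilde U-U_0)-\epsilon AT,$$

$$\Phi(s)=\mathbb E\log Ee^{\mathcal H_s}.$$

By Theorem 1, whose proof is independent of this Appendix, $\Phi(1)/T\to F(p)-\epsilon A$.

Let $\langle\cdot\rangle_s$ be the Gibbs average over two copies of the triple. Gaussian integration by parts gives

$$\Phi'(s)=\epsilon\,\mathbb E\langle\Delta\rangle_s,\qquad \Delta=V(X)-V(\tilde X)-\tfrac12\big[Q(X,X')-Q_0(Y,Y')\big].$$

Apply Jensen's inequality first to the Gibbs average and then to the noise:

$$\pm\theta\,\mathbb E\langle\Delta\rangle_s\le\mathbb E\log Ee^{\pm\theta\Delta+\mathcal H_s+\mathcal H_s'}-2\Phi(s)\le\mathcal K[\pm\theta\Delta+\Xi_s]-2\Phi(s).$$

Here $\Xi_s=\log\mathbb Ee^{\mathcal H_s+\mathcal H_s'}$ is given by

$$\Xi_s=s\epsilon\big[Q(X,X')+U(X)+U(X')\big]+(1-s)\epsilon\big[Q_0(Y,Y')+\tilde U+\tilde U'\big]-2\epsilon AT.$$

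Since $\epsilon\le\theta$, Lemma 1 shows that $\theta\Delta$ and $\Xi_s$ are admissible, uniformly in $s$. As $\epsilon/\theta=\epsilon^{1/3}$, we obtain

$$|\Phi'(s)|\le\epsilon^{1/3}\big[M(1+\epsilon^2T)-2\Phi(s)\big].$$

Gronwall's inequality, applied to the nonnegative bracket, yields

$$|\Phi(1)-\Phi(0)|\le M\epsilon^{1/3}\big(1+\epsilon^2T+|\Phi(0)|\big).\tag{A1}$$

### 3. The white-noise endpoint

At $s=0$ the path average factorizes, because $Y$ and $\tilde X$ are independent. The factor $e^{\epsilon\bar hY_T}$ gives $Y$ a constant drift, and a common drift leaves $Q_0$ unchanged. Therefore

$$\Phi(0)=\mathcal K[\epsilon V]+\tfrac12\epsilon^2\bar h^2T+\mathbb E\log\mathcal Z_\delta,\qquad \mathcal Z_\delta=Ee^{\beta H_0(Y)-\epsilon U_0}.\tag{A2}$$

Let $\mathcal Z$ be the total mass at time $T$ of the solution of the Itô equation

$$\partial_tu=\tfrac12\partial_x^2u+\sqrt{\epsilon S}\,u\,\dot{\mathcal W},$$

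where $\dot{\mathcal W}$ is space-time white noise and the initial datum is a unit point mass. As $\delta\to0$ at fixed $T$, $\mathcal Z_\delta\to\mathcal Z$ in $L^2$ [15].

Since $0\le\hat\rho_\delta\le1$, white noise can be written as the smoothed noise plus an independent one. Thus $\mathcal Z_\delta$ has the law of a conditional expectation of $\mathcal Z$, and $\mathbb E\log\mathcal Z_\delta\ge\mathbb E\log\mathcal Z$. Fatou's lemma for $\mathcal Z_\delta-\log\mathcal Z_\delta\ge0$ gives the opposite inequality in the limit. Hence $\mathbb E\log\mathcal Z_\delta\to\mathbb E\log\mathcal Z$.

We now use the known limit

$$\lim_{T\to\infty}T^{-1}\,\mathbb E\log\mathcal Z=-(\epsilon S)^2/24 .$$

This is Lemma 2.3 of [9] for $\epsilon S=2$ (see also [8]), and diffusive scaling gives the general case.

Let $\delta\to0$ and then $T\to\infty$ in (A1) and (A2). With Lemma 2,

$$F(p)=\epsilon A(p)+\epsilon^2\Big[\tfrac12Eh_p^2-\frac{S^2}{24}\Big]+O(\epsilon^{7/3}).\tag{A3}$$

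### 4. From $F$ to $\Gamma$

Jensen's inequality gives $0\le F(p)\le M\epsilon$ for all real $p$. Only $|p-c|\le M\epsilon^{1/2}$ therefore matters in (4).

The bound $\|\partial_xP_tf\|_\infty\le t^{-1/2}\|f\|_\infty$ and (3) show that $A''$ and $\partial_ph_p$ are bounded. In this range of $p$, (A3) gives

$$F(p)=F(c)+\epsilon A'(c)(p-c)+O\big(\epsilon(p-c)^2+\epsilon^{7/3}\big).$$

Minimizing, $\Gamma(c)=F(c)-\tfrac12\epsilon^2A'(c)^2+O(\epsilon^{7/3})$. Since $A'(c)=Eh_c$, this is (7). ∎

## APPENDIX B: EXPONENTIAL MOMENTS

### 1. Tools

For a continuous martingale $N$ starting at zero, with quadratic variation $[N]$, the Cauchy-Schwarz inequality and the exponential supermartingale give

$$\mathcal K[N_T]\le\tfrac12\mathcal K\big[\,2[N]_T\big].\tag{B1}$$

Let $z$ be a Brownian motion of variance $2t$ with any starting point, and let $w\ge0$. Expanding the exponential and bounding each transition density by $(4\pi t)^{-1/2}$,

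$$E\exp\int_0^Tw(z_t)\,dt\le\sum_{m\ge0}\frac{(\|w\|_1\sqrt T/2)^m}{(m/2)!}\le2e^{\|w\|_1^2T/4}.\tag{B2}$$

Next define

$$R=\int_0^\infty P_uG_u\,du,\qquad k_s=\int_s^\infty P_{u-s}G_u'\,du .$$

The function $R$ is bounded and continuous, with $R(0)=A$, $\int R=S/2$ and $\int(1+|x|)|R|\le M$. Also,

$$\|k_s\|_2+\|k_s\|_\infty+\|k_s'\|_\infty\le Me^{-s/K}.\tag{B3}$$

Let $X'$ be either independent of $X$ or equal to it. For $t<t'$, the process $r\mapsto P_{t'-r}G_{t'-t}(X_r-X'_t)$ is a martingale on $[t,t']$. Apply Itô's formula on $[t,\min(t',T)]$, and integrate over $0<t<T$ and $t'>t$. The endpoint values with $t'>T$ contribute a bounded amount, by (3). Thus

$$Q^+(X,X')=\int_0^TR(X_t-X'_t)\,dt+\int_0^Tf_r\,dX_r+O(1),\tag{B4}$$

$$f_r=\int_0^rk_s(X_r-X'_{r-s})\,ds,$$

with a deterministic bound on the error.

### 2. Proof of Lemma 1

**(a)** This is immediate from (B2).

**(b)** By symmetry it suffices to treat $Q^+-Q_0/2$. Put $w_s=K^2e^{2s/K}k_s^2$, so that $\|w_s\|_1\le M$ by (B3). The Cauchy-Schwarz inequality gives

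$$\int_0^Tf_r^2\,dr\le\int_0^\infty\frac{ds}{K}\,e^{-s/K}\int_0^Tw_s(X_{t+s}-X'_t)\,dt .$$

For each $s$, the process $t\mapsto X_{t+s}-X'_t$ is a Brownian motion of variance $2t$ with an independent starting point. Hence (B1), Jensen's inequality in $s$ and (B2) give

$$\mathcal K\Big[\kappa\theta\int_0^T f\,dX\Big]\le M(1+\theta^4T).$$

It remains to treat $\int_0^T(R-S\rho_\delta/2)(z_t)\,dt$, where $z=X-X'$. The function $R-S\rho_\delta/2$ has zero integral. Its $L^1$ norm and first absolute moment are bounded uniformly in $\delta$. It therefore equals $\varphi''$ for a function with $\|\varphi'\|_1+\|\varphi'\|_\infty\le M$. By Itô's formula the time integral is

$$\varphi(z_T)-\varphi(0)-\int_0^T\varphi'(z_t)\,dz_t .$$

The difference of the first two terms is bounded. For the last term, (B1) and (B2) again give $M(1+\theta^4T)$. Finally, $\theta^4\le\epsilon^2$.

**(c)** Let $d_j$ be the contribution of block $j$ to $Q_0(X,X')-Q_0(Y,Y')$. Given the past at time $j\ell$, its law is symmetric, because the two sets of bridges can be exchanged.

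Put $\omega_j=\exp(-z_{j\ell}^2/6\ell)$. For $\ell\ge1$ we have $\int_0^\ell\rho_{2t+\delta}(x)\,dt\le M\sqrt\ell\,e^{-x^2/6\ell}$. Time ordering and the Markov property then give

$$E\big[|d_j|^m\,\big|\,\text{past}\big]\le m!\,(M\sqrt\ell)^m\,\omega_j,\qquad m\ge1.$$

The odd moments of $d_j$ vanish, and $\theta^2\ell=\theta$ is small. Summing the series,

$$E[e^{2\kappa\theta d_j}\mid\text{past}]\le e^{b\omega_j},\qquad b=M\theta .$$

As in (B1), it follows that $\mathcal K[\kappa\theta\sum d_j]\le\frac12\mathcal K[b\sum\omega_j]$.

From any starting point, the sum of $m$ consecutive $\omega_j$ has mean at most $M\sqrt m$. We can thus choose $m$ of order $b^{-2}$ such that the corresponding sum of $u_j=e^{b\omega_j}-1$ has mean at most $1/2$. Expanding $\prod(1+u_j)$ and using the Markov property bounds its mean by $\sum_i2^{-i}=2$. Iterating over groups of $m$ blocks,

$$\mathcal K\Big[b\sum_{j<n}\omega_j\Big]\le(1+n/m)\log2\le M(1+\theta^3T).$$

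**(d)** With $X'=X$, Eq. (B4) reads $U=AT+\int f\,dX+O(1)$. Since $f$ is bounded, (B1) gives the claim.

**(e)** Condition on the bridges, and regard $V$ as a Lipschitz function of the standard Gaussian variables $\zeta_j=(X_{(j+1)\ell}-X_{j\ell})/\sqrt\ell$. The Maurey-Pisier inequality [16] states that

$$Ee^{\phi(\zeta)-\phi(\tilde\zeta)}\le Ee^{\pi^2|\nabla\phi(\zeta)|^2/8}$$

for Lipschitz $\phi$ and independent standard Gaussian vectors $\zeta,\tilde\zeta$. In our case

$$\frac{\partial V}{\partial\zeta_j}=\ell^{-1/2}\int_{j\ell}^{(j+1)\ell}(b_r-\bar h)\,dr,\qquad b_r=\iint_{0<t<r<t'<T}G'_{t'-t}(X_{t'}-X_t)\,dt\,dt'.$$

Since $\bar h=\int_0^\infty uP_uG_u'(0)\,du$, we have $|Eb_r-\bar h|\le M(e^{-r/M}+e^{-(T-r)/M})$. Discarding the pairs with $t'-t>\ell$ changes $b_r$ by at most $Me^{-\ell/M}$. Hence $\partial V/\partial\zeta_j=e_j+O(1)$, where $e_j$ is the truncated and centered version.

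We have $e_j^2\le M\ell$. Increments over disjoint intervals are independent, so the covariance of the truncated $b_r$ decays exponentially, and $Ee_j^2\le M$. Since $\theta^2\ell\le1$, these two bounds give $Ee^{M\theta^2e_j^2}\le1+M'\theta^2$.

The $e_j$ with equal $j$ modulo 3 are independent. Hölder's inequality over the three classes gives

$$\mathcal K\big[\kappa\theta\,(V(X)-V(\tilde X))\big]\le M\theta^2n=M\epsilon^2T.\qquad∎$$

### 3. Proof of Lemma 2

Take $X'=X$ in (B4), and put $g_r=f_r-\bar h$. Then $V=\int g\,dX+O(1)$, with $g$ bounded. By Girsanov's theorem,

$$Ee^{\epsilon\int g\,dX}=\hat E\exp\Big[\frac{\epsilon^2}{2}\int_0^Tg_r(X)^2dr\Big],$$

where $W=X-\epsilon\int g\,dr$ is a Brownian motion under $\hat E$. By (B3), $|g_r(X)-g_r(W)|\le M\epsilon$. At a cost $O(\epsilon^3T)$ in the exponent, we may replace the integral by $J=\int_0^Tg_r(W)^2dr$.

By (B3) again, a shift $W\to W+\int\phi$ changes $J$ by at most $M\|\phi\|_1\le M\sqrt T\|\phi\|_2$. Gaussian concentration [17] therefore gives

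$$\mathcal K[\epsilon^2J/2]=\tfrac12\epsilon^2EJ+O(\epsilon^4T).$$

By time reversal, $f_r$ has the law of $\int_0^rk_s(W_s)\,ds$. This differs from $h_p=\int_0^\infty k_s(W_s)\,ds$ by at most $Me^{-r/K}$. Hence $EJ=T\operatorname{Var}h_p+O(1)$. ∎

## APPENDIX C: EXISTENCE OF THE FRONT VELOCITY

Here $\epsilon$ is fixed, and constants may depend on it. Let $Z(y,s;x,t)$ be the Feynman-Kac kernel of $\frac12\partial_x^2+\beta\eta$. We use two standard Gaussian facts.

*Concentration.* Along any path, the covariance operator of $\eta$ on $L^2[0,T]$ has norm at most $M_0=2K^2$. The logarithm of a path average over a time $T$ is therefore sub-Gaussian about its mean, with variance parameter $MT$ [17]. This remains true if the potential is any Lipschitz function of $\eta$.

*Comparison.* If the covariances of two centered Gaussian path functionals $H$ differ everywhere by at most $d$, their values of $\mathbb E\log Ee^H$ differ by at most $d$. This follows by interpolation and integration by parts.

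### 1. Local estimates

The Borell inequality and a union bound over unit squares give $|\eta(x,t)|\le N+\log(2+|x|+|t|)$, with $N\ge0$ and $\mathbb EN<\infty$. Inserting this in the Brownian bridge representation, for $0\le s<t$,

$$\Big|\log\frac{Z(y,s;x,t)}{\rho_{t-s}(x-y)}\Big|\le M(t-s)\big[N+\log(2+|x|+|y|+t)\big].\tag{C1}$$

Fix $r>0$. Almost surely, for large $t$,

$$Z(y,0;x,t)\le e^{Mt^{2/3}}Z(y',0;x',t')\tag{C2}$$

whenever $|y|,|y'|,|x-x'|\le r$, $|x|\le2t\log t$ and $t\le t'\le t+1$.

To see this, decompose the left side according to the positions $z,z'$ at times $1$ and $t-1$. By (C1), the region where $|z-y|$ or $|z'-x|$ exceeds $t^{2/3}$ contributes at most $e^{-t^{4/3}/4}$. This is negligible, because the total is at least $e^{-Mt\log^2t}$. In the remaining region, (C1) compares the first and last kernels with their modified versions, at a cost $e^{Mt^{2/3}}$.

### 2. Growth of the linear equation

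Let $I=[-1,1]$, and put

$$J_{m,n}=\log\inf_{x\in cn+I}\int_{cm+I}Z(y,m;x,n)\,dy .$$

This family is superadditive and integrable, and $\mathbb EJ_{0,n}\le Mn$ by Jensen's inequality. The noise is mixing. By Kingman's theorem, $J_{0,n}/n$ converges almost surely and in mean to a constant $-L(c)$. The function $L$ is even. Concatenating two segments with different velocities shows that it is midpoint convex.

Put

$$\Gamma_n(c)=\frac1n\,\mathbb E\log\frac{Z(0,0;cn,n)}{\rho_n(cn)}.$$

By (C2) and concentration, $\Gamma_n(c)\to c^2/2-L(c)$. Jensen's inequality gives $0\le\Gamma_n\le M$. Comparison, applied to the bridge representation, gives

$$|\Gamma_n(c)-\Gamma_n(c')|\le\epsilon\,|c-c'|\int|u|Ke^{-|u|/K}du .$$

Thus the convergence is locally uniform, and $L$ is continuous and convex.

Apply concentration and the Borel-Cantelli lemma at the integer points with $|x|\le2t\log t$. Use (C2) between these points, and (C1) for $|x|>t\log t$. Almost surely, for large $t$ and uniformly for bounded $y$,

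$$\log Z(y,0;x,t)=-tL(x/t)+o(t)\quad\text{for bounded }x/t,$$

$$Z(y,0;x,t)\le e^{Mt-x^2/4t}\quad\text{for all }x.\tag{C3}$$

Laplace's method now gives

$$t^{-1}\log\int Z(0,0;x,t)e^{px}dx\to\sup_c[pc-L(c)].$$

By Girsanov's theorem and concentration, $F(p)$ exists and this supremum equals $p^2/2+F(p)$. Convex duality gives $L(c)=c^2/2-\Gamma(c)$.

Equation (5) is therefore $L(v)=-a$. Since $L$ is even, convex and unbounded, there is exactly one positive root when $a<\Gamma(0)$. The bound

$$\psi(x,t)\le e^{-at}\int Z(y,0;x,t)\,\psi(y,0)\,dy$$

and (C3) prove statement (i), as well as extinction for $a>\Gamma(0)$.

### 3. Persistence behind the front

Let $|c|<v$, so that $-a-L(c)>0$. Choose an integer $T$ with $\mathbb EJ_{0,T}-aT>2$. Define $J^r$ like $J$, but with paths killed on leaving the tube $|x-ct|<r$. By monotone convergence and compactness of $I$, we can choose $r>2$ so that the stationary ergodic sequence

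$$\nu_n=J^r_{nT,(n+1)T}-aT-1$$

has positive mean.

Let $\mu_n$ be the maximum of $|-a+\beta\eta|$ on the part of the tube with $nT\le t\le(n+1)T$. Put

$$q_n=T^{-1/2}e^{-T\mu_n},\qquad m_n=\min_{x\in cnT+I}\psi(x,nT).$$

On this part of the tube, solve

$$\partial_tu=\tfrac12\partial_x^2u+(-a+\beta\eta-1/T)\,u$$

with zero lateral data and initial datum $\min(m_n,q_n)\mathbf 1_{cnT+I}$. Then $u^2\le1/T$, so $u$ is a subsolution of (2). Consequently $m_{n+1}\ge e^{\nu_n}\min(m_n,q_n)$. Iterating from $m_1>0$,

$$\log m_n\ge\min\Big\{\log m_1+\sum_{j=1}^{n-1}\nu_j,\ \inf_{-\infty<i<n}\Big(\log q_i+\sum_{j=i}^{n-1}\nu_j\Big)\Big\}.$$

By the ergodic theorem, the first entry tends to $+\infty$ and the second is almost surely finite. The law of the second does not depend on $n$. Hence the variables $1/m_n$ are tight.

At intermediate times, the same subsolution gives $\psi(ct,t)\ge M^{-1}e^{-T\mu_n}\min(m_n,q_n)$. This proves (ii). ∎

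## APPENDIX D: LONG CORRELATION LENGTHS AND NONLINEAR COUPLING

### 1. Proof of Theorem 3

Since $0\le\Gamma\le F$, it suffices to bound $F(p)$. The constants below are independent of $p$ and $\lambda$.

Take $\ell=\lambda^{2/3}$ and $T=n\ell$. Let $\pi$ be the path equal to $\sqrt\ell\,\lfloor W_{j\ell}/\sqrt\ell\rfloor$ on block $j$. The Cauchy-Schwarz and Jensen inequalities give

$$2\,\mathbb E\log Ee^{\beta H(W)}\le\mathbb E\log Ee^{2\beta H(\pi)}+\log E\,\mathbb Ee^{2\beta[H(W)-H(\pi)]}.$$

For a fixed path, the variance of $H(W)-H(\pi)$ is at most

$$\frac M\lambda\int_0^T|W_t-\pi_t|\,dt\le M\sum_{j<n}\Big(1+\ell^{-1/2}\max_{0\le t\le\ell}|W_{j\ell+t}-W_{j\ell}|\Big).$$

The summands are independent and have Gaussian tails, so the second term is at most $Mn$.

For the first term, let $P(\pi)$ be the probability of $\pi$, and let $0<\alpha<1$. The Gaussian tails of the jumps give $\sum_\pi P(\pi)^\alpha\le(M/\sqrt\alpha)^n$. Using $(\sum x_i)^\alpha\le\sum x_i^\alpha$,

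$$\mathbb E\log Ee^{2\beta H(\pi)}\le\frac1\alpha\log\sum_\pi P(\pi)^\alpha\,\mathbb Ee^{2\alpha\beta H(\pi)}\le\frac n\alpha\log\frac M{\sqrt\alpha}+M\alpha T .$$

The choice $\alpha=\ell^{-1/2}$ gives $F(p)\le M\lambda^{-1/3}\log\lambda$. The remaining statements follow from Theorem 1. ∎

### 2. Proof of Theorem 4

With $b=a+\beta\eta$, the reaction in (12) is $b\psi+\psi^2(1-b-\psi)$. For $0\le\psi\le1$ it lies between $b\psi-|b|\psi^2$ and $[b+\Upsilon(\eta)]\psi$, where

$$\Upsilon(\eta)=(\beta|\eta|-d)_+,\qquad d=a-1>0.$$

The lower bound gives (ii) as in Appendix C, with $-a$ replaced by $a$ and with $q_n=e^{-T\mu_n}/(1+T\mu_n)$.

For the upper bound, write $\eta_t=\eta(W_t+pt,t)$ with $p$ bounded. Consider the convex function

$$\Psi(q)=\mathbb E\log E\exp\int_0^T[\beta\eta_t+q\Upsilon(\eta_t)]\,dt .$$

Jensen's inequality and the Cameron-Martin formula give

$$\Psi(q)\le\log E\Big[e^{\epsilon U(W)}\;\mathbb E\exp\Big(q\int_0^T\Upsilon(\eta_t+m_t)\,dt\Big)\Big],\qquad|m_t|\le M_0\beta .$$

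We use the dual form of Talagrand's Gaussian transport inequality [17]. For a Gaussian process whose covariance operator has norm at most $M_0$, and a Lipschitz functional $\phi$, it states that

$$\log\mathbb Ee^{\phi(\eta)}\le\mathbb E\sup_g\big[\phi(\eta+g)-\|g\|_2^2/2M_0\big].$$

Take $q=d/(2M_0\epsilon)$, and optimize over $g_t$ separately at each time. For small $\epsilon$, the logarithm of the inner noise average is at most

$$qT\,\mathbb E(\beta|\eta(0,0)|-d/2)_+\le\epsilon^2T .$$

Lemma 1(d) then gives $\Psi(q)\le\epsilon AT+M(1+\epsilon^2T)$. By (A3), $\Psi(0)/T\to F(p)\ge\epsilon A-M\epsilon^2$. Convexity between $0$ and $q$ yields

$$\limsup_{T\to\infty}\Psi(1)/T\le F(p)+M\epsilon^3 .$$

Concentration, (C1) and (C2) also hold for the potential $\beta\eta+\Upsilon(\eta)$, which is a Lipschitz function of $\eta$. Hence, almost surely and uniformly for $0\le x\le t\log t$,

$$\log\psi(x,t)\le t\big[a+p^2/2+F(p)+M\epsilon^3\big]-px+o(t).$$

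Choose for $p$ a subgradient of $L$ at $v$. Since $L(v)=a$, we have $a+p^2/2+F(p)=pv$. Moreover $p\to\sqrt{2a}$ as $\epsilon\to0$. The right side is therefore

$$p(vt-x)+M\epsilon^3t+o(t).$$

Larger $x$ are covered by (C1), and negative $x$ by symmetry. This proves (i) for $c>v+M\epsilon^3$, with a larger $M$. ∎
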